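\documentclass[a4paper]{scrartcl}
\setkomafont{disposition}{\normalfont}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dow}{\mathcal{D}}
\newcommand{\MDow}{\mathcal{MD}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Pos}{{]0,\infty[}^{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{repduality}{Theorem \ref*{thm:Duality}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Total Weight Dowker Duality via Unions of Witnesses}
\author{Claude}
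\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hellmer and Spali\'nski proved that the total weight filtration of a Dowker complex is weakly equivalent to the subdivision filtration of the dual complex.
We give a short direct proof of their theorem, for arbitrary (possibly infinite) relations and including its naturality.
Both filtrations sit inside one filtered poset, and a homotopy inverse of either inclusion is obtained by choosing witnesses and taking their union along a chain.
The topological input consists of a straight-line homotopy and the triangulation of a prism; no nerve theorem, fiber lemma or carrier lemma is needed.
The same argument applies when witnesses are weighed by a measure.
\end{abstract}

\section{Introduction}
In topological data analysis, a relation between two sets is often studied through its Dowker complex, in which finitely many points span a simplex if they have a common witness.
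Asking for at least $m$ witnesses makes the complex sensitive to density and gives the total weight filtration of Robinson \cite{Robinson}.
Another route to density sensitivity is Sheehy's subdivision filtration \cite{Sheehy,BL}.
Hellmer and Spali\'nski \cite[Theorem 3.3]{HS} showed that the two constructions are Dowker dual to each other.
They cover the subdivided dual complex by subdivided simplices, quote two lemmas of Lesnick and McCabe \cite{LM} for the contractibility of the intersections, and apply the functorial nerve theorem \cite{BKRR}, which passes through a blowup complex.
This article replaces all three ingredients by one formula, based on the following observations:
\begin{itemize}
\item Both sides of the duality describe the rectangles $\sigma\times\tau$ contained in the relation for which $\tau$ has at least $m$ elements.
One records the sets $\sigma$, the other the sets $\tau$.
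\item If two such rectangles share a side, their union is again such a rectangle.
\item Consequently, witnesses may be chosen arbitrarily.
Taking their union along a chain turns any choice into an order-preserving map.
\end{itemize}

In Section~\ref{sec:TotalWeight}, we use them to prove the duality theorem:
\begin{repduality}[abridged]
For every relation $R\subseteq X\times Y$, the filtrations $|\Dow(X,Y,R)_\bullet|$ and $|\Sub(\Dow(Y,X,R^\top))_\bullet|$ are weakly equivalent, naturally in filtrations of relations.
\end{repduality}
The proof relies only on barycentric subdivision and on the two textbook homotopies of Lemma~\ref{lem:Homotopies}, whose proofs we include.
It needs no induction over cells or skeleta, and it treats finite and infinite relations alike.
Section~\ref{sec:Measure} notes that it works unchanged for the measure Dowker bifiltration.
Finally, Section~\ref{sec:Stability}, which is independent of the rest, removes Quillen's Theorem~A from the proof of the other principal result of \cite{HS}, the stability theorem.

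The closest earlier proofs concern the unweighted case $m=1$.
The poset we use is a relational join, a construction that goes back to Baclawski \cite{Baclawski} and Walker \cite{Walker} and is also known as the cylinder of a relation \cite{FM}.
Brun and Grinberg \cite{BG} prove Dowker duality for finite relations by discrete Morse theory on its simplicial counterpart.
Yoon \cite{Yoon} treats arbitrary relations by applying poset fiber lemmas to joins and products; Yoon's more elementary proof by Galois connections requires every element to be related to only finitely many others.
Rectangles were brought to the subject by Brun and Salbu \cite{BS}.
These ideas can be carried over to the weighted case by quoting Quillen's fiber lemma \cite[Proposition 1.6]{Quillen}, of which Step~2 of our proof is a special case.
Our contribution is to do without that lemma by writing down the inverse.
The formula combines two old devices: choosing witnesses on a barycentric subdivision, as in Dowker's own proof \cite{Dowker}, and sending a finite set to its join, as in the crosscut theorem (see \cite[Section 10]{Bjorner}).

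For weighted complexes, Vaupel and Dunn \cite{VD} use simplicial categories to study a bifiltration that contains both total weight filtrations up to weak equivalence.
Brun \cite{Brun} obtains a different dual of the measure Dowker bifiltration from the fiber lemma and the nerve theorem.
Most recently, de Silva \cite{deSilva} derived the multicover nerve theorem very quickly from a generalized carrier lemma for link-cofibrant complexes.
That framework allows general good covers, which ours does not, but it is restricted to finite posets.

\section{Background}
Simplices are non-empty finite sets, and complexes may be infinite.
The realization $|K|$ of a complex $K$ carries the weak topology, so maps and homotopies on $|K|$ can be defined one simplex at a time.
We write $\#\tau$ for the cardinality of a set $\tau$.

\subsection{Filtrations and Dowker Complexes}
We follow the conventions of \cite{HS}.
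A \emph{filtration} indexed by a poset $T$ is a functor from $T$ to spaces or complexes whose structure maps are inclusions.
An \emph{objectwise equivalence} is a natural transformation each of whose components is a homotopy equivalence.
Filtrations joined by a zig-zag of objectwise equivalences are \emph{weakly equivalent}.

\begin{definition}
The barycentric subdivision $\Sd(K)$ has as simplices the flags $\tau_0\subsetneq\dots\subsetneq\tau_k$ in $K$.
For $m\in\Pos$, the \emph{subdivision filtration} $\Sub(K)_m\subseteq\Sd(K)$ consists of the flags with $\dim\tau_0\geq m-1$, that is, with $\#\tau_0\geq m$.
\end{definition}

\begin{definition}
Let $R\subseteq X\times Y$, with transpose $R^\top\subseteq Y\times X$.
A \emph{witness} of $\sigma\subseteq X$ is an element $y\in Y$ with $\sigma\times\{y\}\subseteq R$.
The \emph{Dowker complex} $\Dow(X,Y,R)$ consists of the non-empty finite subsets of $X$ that have a witness.
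For $m\in\Pos$, the \emph{total weight filtration} $\Dow(X,Y,R)_m$ consists of those that have at least $m$ witnesses.
\end{definition}

\subsection{Posets}
For a poset $C$, let $\|C\|$ be the realization of the complex of non-empty finite chains in $C$; it does not change when the order is reversed.
An order-preserving map $f$ induces a map $\|f\|$, linear on simplices.
A complex $K$, ordered by inclusion, is a poset with $\|K\|=|\Sd(K)|$.
Sending each vertex of $\Sd(K)$ to the corresponding barycenter gives the usual homeomorphism $\|K\|\to|K|$, which commutes with inclusions of subcomplexes.
In particular, if $C'$ denotes the set of non-empty finite chains in $C$, ordered by inclusion, we have a homeomorphism
\[
b_C\colon\|C'\|\longrightarrow\|C\|.
\]
There is also the order-preserving map $\max\colon C'\to C$.

\begin{lemma}\label{lem:Homotopies}
\leavevmode
\begin{enumerate}
\item[(i)] For every poset $C$, the map $\|{\max}\|\circ b_C^{-1}$ is homotopic to the identity of $\|C\|$.
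\item[(ii)] If $f,g\colon A\to C$ are order-preserving and $f(a)\leq g(a)$ for all $a$, then $\|f\|\simeq\|g\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Both $\|{\max}\|$ and $b_C$ send the simplex with vertices $c_0\subsetneq\dots\subsetneq c_k$ into the simplex spanned by $c_k$.
Hence they are joined by the straight-line homotopy.

(ii) Triangulate the prism over each chain $a_0<\dots<a_k$ in the usual way, by the simplices with vertices $(a_0,0),\dots,(a_j,0),(a_j,1),\dots,(a_k,1)$.
Send $(a,0)$ to $f(a)$ and $(a,1)$ to $g(a)$.
As $f(a_0)\leq\dots\leq f(a_j)\leq g(a_j)\leq\dots\leq g(a_k)$, this extends linearly to $\|A\|\times[0,1]\to\|C\|$.
\end{proof}

\section{Duality for the Filtrations}
\subsection{The Total Weight Filtration}\label{sec:TotalWeight}
The following is \cite[Theorem 3.3]{HS}; taking $T$ to be a point gives the statement for a single relation.

\begin{theorem}\label{thm:Duality}
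Let $X,Y$ be sets, let $T$ be a poset, and let $(R_t)_{t\in T}$ be relations between $X$ and $Y$ with $R_s\subseteq R_t$ whenever $s\leq t$.
Then the filtrations
\[
(m,t)\mapsto|\Dow(X,Y,R_t)_m|
\qquad\text{and}\qquad
(m,t)\mapsto|\Sub(\Dow(Y,X,R_t^\top))_m|,
\]
indexed by $\Pos\times T$, are weakly equivalent.
\end{theorem}

The idea of the proof is already visible in a small example.

\begin{example}
Let $a$ be related to $1,2,3$, let $b$ be related to $2,3,4$, and take $m=2$.
On the total weight side we have the edge $ab$.
On the subdivision side we have a tree, made of two tripods with centers $123$ and $234$ that share the leaf $23$.
Assign a witness to each vertex of the tree: $a$ to $12$, $13$, $123$ and $23$, and $b$ to $24$, $34$ and $234$.
The comparable sets $23$ and $234$ receive the incomparable values $a$ and $b$.
However, both values witness the smaller set $23$, so their union $ab$ is a simplex of total weight at least two.
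We can therefore send the midpoint of the edge between $23$ and $234$ to $ab$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:Duality}]
Fix $(m,t)$.
Call a pair of non-empty finite sets $\sigma\subseteq X$, $\tau\subseteq Y$ a \emph{rectangle} if $\sigma\times\tau\subseteq R_t$ and $\#\tau\geq m$.
Clearly,
\begin{equation}\label{eq:Union}
\begin{aligned}
(\sigma_1,\tau),\,(\sigma_2,\tau)\text{ are rectangles}&\ \Longrightarrow\ (\sigma_1\cup\sigma_2,\tau)\text{ is a rectangle},\\
(\sigma,\tau_1),\,(\sigma,\tau_2)\text{ are rectangles}&\ \Longrightarrow\ (\sigma,\tau_1\cup\tau_2)\text{ is a rectangle}.
\end{aligned}
\end{equation}

\emph{Step 1: the zig-zag.}
Let $P$ be the set of left sides $\sigma$ of rectangles, ordered by inclusion, and let $Q$ be the set of right sides $\tau$, ordered by reverse inclusion.
Then $P$ consists of the simplices of $\Dow(X,Y,R_t)$ with at least $m$ witnesses, and $Q$ consists of the simplices of $\Dow(Y,X,R_t^\top)$ with at least $m$ elements.
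Extend the two orders to the disjoint union $C=P\sqcup Q$ by declaring
\[
\sigma<\tau\iff\sigma\times\tau\subseteq R_t\qquad(\sigma\in P,\ \tau\in Q),
\]
which says that $(\sigma,\tau)$ is a rectangle.
This order is transitive because the condition persists when $\sigma$ or $\tau$ shrinks.
We obtain
\begin{equation}\label{eq:Zigzag}
|\Dow(X,Y,R_t)_m|\;\cong\;\|P\|\;\hookrightarrow\;\|C\|\;\hookleftarrow\;\|Q\|\;=\;|\Sub(\Dow(Y,X,R_t^\top))_m|,
\end{equation}
where $\cong$ is the barycentric homeomorphism.
When $m$ decreases or $t$ increases, rectangles remain rectangles, so chains in $P$, $Q$ and $C$ remain chains.
Thus \eqref{eq:Zigzag} is a diagram of filtrations indexed by $\Pos\times T$.
It remains to show that, for our fixed $(m,t)$, both inclusions are homotopy equivalences.

\emph{Step 2: the inclusion $i\colon\|P\|\hookrightarrow\|C\|$.}
For $\sigma\in P$, put $w(\sigma)=\sigma$.
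For $\tau\in Q$, choose any $w(\tau)$ such that $(w(\tau),\tau)$ is a rectangle.
In both cases $w(z)\in P$ and $w(z)\leq z$.
For a chain $c\in C'$, define
\[
u(c)=\bigcup_{z\in c}w(z).
\]
If $\max c\in P$, then $c\subseteq P$ and $u(c)=\max c$.
If $\max c=\tau\in Q$, then $w(z)\leq z\leq\tau$ for all $z\in c$, so each $(w(z),\tau)$ is a rectangle; by \eqref{eq:Union}, so is $(u(c),\tau)$.
In either case $u(c)\in P$, and $u(c)$ evidently grows with $c$.
Hence $u\colon C'\to P$ is an order-preserving map with
\[
u\leq\max\ \text{ on }C',\qquad u=\max\ \text{ on }P'.
\]
Put $\rho=\|u\|\circ b_C^{-1}\colon\|C\|\to\|P\|$.
Since $b_C$ restricts to $b_P$, Lemma~\ref{lem:Homotopies} gives
\[
i\circ\rho\;\simeq\;\|{\max}\|\circ b_C^{-1}\;\simeq\;\id_{\|C\|},
\qquad
\rho\circ i\;=\;\|{\max}\|\circ b_P^{-1}\;\simeq\;\id_{\|P\|}.
\]

\emph{Step 3: the inclusion $\|Q\|\hookrightarrow\|C\|$.}
Reversing the order of $C$ leaves $\|C\|$ unchanged and exchanges the roles of $P$ and $Q$.
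So Step~2 applies again, now with the second line of \eqref{eq:Union}.
\end{proof}

\begin{remark}
The choices $w$ are made separately for each $(m,t)$.
This is harmless, because only the maps in \eqref{eq:Zigzag} have to be natural, not their homotopy inverses.
Moreover, an intermediate filtration such as $\|C\|$ cannot be avoided.
Let $T$ be the poset of all relations on $X=Y=\{1,2\}$, and let $m=1$.
Comparing the relations $\{(1,1)\}$ and $\{(1,2)\}$ with their union, we see that a natural map from the total weight side to the subdivision side would send the vertex $1$ to two different points.
The transposed relations exclude a natural map in the other direction.
\end{remark}

Hellmer and Spali\'nski deduce from Theorem~\ref{thm:Duality} a multicover nerve theorem for covers by simplices and a small model of the subdivision intrinsic \v{C}ech bifiltration \cite[Corollaries 3.5 and 3.12]{HS}.
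Both are therefore independent of the nerve theorem as well.

\subsection{The Measure Dowker Bifiltration}\label{sec:Measure}
Let $X$ be a set, let $(Y,\Sigma,\mu)$ be a measure space, and let $\Lambda\colon X\times Y\to\R$ be measurable in the second variable.
For $r\geq0$, put $R_r=\{\Lambda\leq 2r\}$.
The \emph{measure Dowker bifiltration} \cite{HS} consists, at $(m,r)$, of the non-empty finite sets $\sigma\subseteq X$ whose set of $R_r$-witnesses has measure at least $m$.

\begin{proposition}
Let $Q_{m,r}$ be the poset of all $\tau\in\Sigma$ such that $\mu(\tau)\geq m$ and $\{x\}\times\tau\subseteq R_r$ for some $x\in X$.
The realization of the measure Dowker bifiltration is weakly equivalent to $(m,r)\mapsto\|Q_{m,r}\|$.
\end{proposition}
\begin{proof}
In the definition of a rectangle, require $\tau$ to be measurable with $\mu(\tau)\geq m$, instead of finite with $\#\tau\geq m$.
The left sides now form the measure Dowker complex, and the right sides form $Q_{m,r}$.
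Property \eqref{eq:Union} still holds, and so Steps 1--3 apply verbatim.
\end{proof}

\section{Stability}\label{sec:Stability}
For a subset $X$ of a Polish space $(Z,d)$ and a Borel measure $\mu$ on $Z$, write $\MDow(X,\mu)$ for the measure Dowker bifiltration with $Y=Z$ and $\Lambda=d$.
Let $d_H$ be the Hausdorff distance.
The Prokhorov distance $d_{Pr}(\mu_1,\mu_2)$ is the infimum of all $\delta>0$ such that $\mu_1(A)\leq\mu_2(A^\delta)+\delta$ and $\mu_2(A)\leq\mu_1(A^\delta)+\delta$ for every closed set $A$, where $A^\delta$ is its $\delta$-thickening.
The homotopy interleaving distance $d_{HI}$ is the infimum of all $\delta>0$ such that two bifiltrations become interleaved along $(m,r)\mapsto(m-\delta,r+\delta)$ after replacing them by weakly equivalent ones.

\begin{theorem}[{\cite[Theorem 4.4]{HS}}]
For Borel sets $X_1,X_2\subseteq Z$ and Borel measures $\mu_1,\mu_2$ on $Z$,
\[
d_{HI}(\MDow(X_1,\mu_1),\MDow(X_2,\mu_2))\leq\max\{d_H(X_1,X_2),d_{Pr}(\mu_1,\mu_2)\}.
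\]
\end{theorem}

As in \cite{HS}, we follow M\'emoli \cite{Memoli} and pull both bifiltrations back to a common vertex set.
The only change is that we take this set to be $X_1\cup X_2$, so that a straight-line homotopy replaces Quillen's Theorem~A.

\begin{proof}
Let $\delta$ exceed the right-hand side, and put $V=X_1\cup X_2$.
Choose maps $\varphi_j\colon V\to X_j$, for $j=1,2$, that fix $X_j$ and move every point by at most $\delta$.
Each $v\in V$ is fixed by one of them, so $d(\varphi_1(v),\varphi_2(v))\leq\delta$.
Let $F^j_{m,r}$ be the complex of finite sets $\sigma\subseteq V$ with $\varphi_j(\sigma)\in\MDow(X_j,\mu_j)_{m,r}$.
If $\sigma$ is a simplex of $F^j_{m,r}$, then so is $\sigma\cup\varphi_j(\sigma)$.
Hence the straight-line homotopy from the identity to $|\varphi_j|$ shows that the inclusion $\MDow(X_j,\mu_j)\subseteq F^j$ is an objectwise equivalence.

Now let $m>\delta$ and $\sigma\in F^1_{m,r}$.
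The closed set $A=\bigcap_{v\in\sigma}\overline{B}_{2r}(\varphi_1(v))$ satisfies $\mu_1(A)\geq m$.
By the triangle inequality, $\bigcap_{v\in\sigma}\overline{B}_{2r+2\delta}(\varphi_2(v))$ contains $A^\delta$, so its $\mu_2$-measure is at least $m-\delta$.
Thus $F^1_{m,r}\subseteq F^2_{m-\delta,r+\delta}$.
The same holds with the indices exchanged, and these inclusions form the required interleaving.
\end{proof}

\end{document}
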